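\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}

\title{\bf Non-convex Embedded Curves under Gage's Area-preserving Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\noindent{\bf Abstract}
It is shown that Gage's area-preserving flow deforms an embedded curve into a circle if the pockets of the curve are small compared with the necks leading into them. The constant in this condition is optimal. The result contains the known theorems for star-shaped curves and for curves with turning angle at least $-\pi$, and it allows arbitrarily negative turning. Conversely, some embedded curves with turning angle arbitrarily close to $-\pi$ blow up in finite time, which proves a conjecture of Mayer. They can even stay embedded until they blow up.

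\section{Introduction}

Let $X:S^1=\mathbb R/2\pi\mathbb Z\to\mathbb R^2$ be a smooth embedded curve, oriented counterclockwise. Write $s$ for the arc length, $L$ for the length, $T$ for the unit tangent, $N$ for the inward unit normal and $\kappa=\langle T_s,N\rangle$ for the curvature. The enclosed region $\Omega$ has area $A=\pi R^2$.

Parameters $p\le q\le p+2\pi$ determine an \textbf{arc} $\Gamma$ from $X(p)$ to $X(q)$. We attach to it its length $\ell$, the length $d$ of its chord, and the numbers
\begin{equation}\label{eq:def}
\theta=\int_\Gamma\kappa\,ds,\qquad a=-\frac12\int_\Gamma\det\big(X-X(p),T\big)\,ds .
\end{equation}
Thus $a$ is the algebraic area between the arc and its chord. If the open chord lies outside $\overline\Omega$, then exactly one of the two arcs with these ends encloses, together with the chord, a region outside $\Omega$. We call this region a \textbf{pocket} and the arc a \textbf{pocket arc}. For such an arc, $a>0$ is the area of the pocket. Taking extrema over all arcs, put
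$$\Theta=\min\theta,\qquad a_*=\max a,\qquad
w=\begin{cases}\min\{d:\ \theta\le-\pi\}&\text{if }\Theta<-\pi,\\ +\infty&\text{if }\Theta\ge-\pi.\end{cases}$$
We call $\Theta$ the \textbf{turning angle} and $w$ the \textbf{neck width} of the curve.

Gage's \textbf{area-preserving flow (GAPF)} is the problem
\begin{equation}\label{eq:flow}
\frac{\partial X}{\partial t}=\Big(\kappa-\frac{2\pi}{L}\Big)N\quad\text{in }S^1\times(0,\omega),\qquad X(\cdot,0)=X_0,
\end{equation}
where $\omega$ is the maximal existence time of the smooth immersed solution. Let $[0,\omega_e)$ be the maximal interval on which the solution is also embedded. The numbers $\Theta$, $a_*$ and $w$ always refer to $X_0$.

Gage \cite{Gage} proved that convex curves converge to circles. Mayer \cite{Mayer} conjectured from numerical experiments that some embedded curves blow up, in contrast to Grayson's theorem \cite{Grayson} for the curve shortening flow (CSF). He also asked which non-convex curves give global flows. Gao and Pan \cite{GP} treated centrosymmetric star-shaped curves. The widest condition of this kind known to us is Dittberner's \cite{Ditt}, namely $\Theta\ge-\pi$. Gao, Zhang and Zhang \cite{GZZ} observed that it covers all star-shaped curves. Our main result goes beyond it.

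\begin{theorem}\label{thm:main}
Let $X_0$ be a smooth embedded closed curve enclosing the area $\pi R^2$. Suppose that one of the following conditions holds:
$$\text{\rm(A)}\quad a_*<\frac\pi2\,R\,w,\qquad\qquad
\text{\rm(B)}\quad \sup_{\text{\rm pocket arcs}}\frac ad<\frac\pi2\,R .$$
Then GAPF exists for all time and keeps the curve embedded. The curve becomes convex in finite time and converges smoothly to a circle of radius $R$.
\end{theorem}

If $\Theta\ge-\pi$, then (A) holds trivially, so Theorem \ref{thm:main} contains the results above. For new examples, take a convex curve containing a segment, and cut into this segment a notch of any shape, scaled by a factor $r$. Then $\sup a/d=O(r)$ over the pockets, $a_*=O(r^2)$ and $w\ge cr$, so both conditions hold for small $r$. A spiral notch makes $\Theta$ as negative as one wishes.

Case (A) comes from an estimate which holds for every embedded curve.

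\begin{theorem}\label{thm:window}
For every smooth embedded closed curve $X_0$, either $\omega_e=+\infty$ or
$$\frac{Rw}{2}\le\omega_e\le\frac{a_*}{\pi}.$$
\end{theorem}

The next theorem shows that none of these constants can be improved.

\begin{theorem}\label{thm:sharp}
Let $\delta>0$.

{\rm(a)} There is a smooth embedded closed curve with $\Theta>-\pi-\delta$ and $\omega<+\infty$ which satisfies both {\rm(A)} and {\rm(B)} with $\frac\pi2$ replaced by $(1+\delta)\frac\pi2$.

{\rm(b)} There is a smooth embedded closed curve with $\Theta>-\pi-\delta$ and $\omega_e=\omega<+\infty$. Its curvature blows up although it never touches itself before the singular time.
\end{theorem}

In particular Mayer's conjecture is true, and the condition $\Theta\ge-\theta_0$ guarantees global existence if and only if $\theta_0\le\pi$. Dittberner showed that below $-\pi$ self-intersections can occur. Blow-up criteria are known for immersed initial curves (see \cite{EI,Miura} and the account in \cite{YW}), but we know of no earlier proof of blow-up from an embedded one. Theorem \ref{thm:main} gives sufficient conditions only. We do not know whether it is enough to impose (B) on the pocket arcs with $\theta<-\pi$, which would unify the two cases.

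The idea of the proof is that a neck closes at speed at most $2/R$, while the pocket behind it loses area at rate at least $\pi$. We use the two-point maximum principle of Huisken \cite{Huisken}, which Dittberner adapted to GAPF. The barrier in Lemma \ref{lem:extend} is taken from Andrews and Bryan \cite{AB}. Lemma \ref{lem:harnack} adapts to GAPF the Harnack quantity found by Sobnack and Topping \cite{ST} for the CSF. Lemma \ref{lem:ratio} is in the spirit of the isoperimetric estimates of \cite{Hamilton,AB2}. The slit shape in Section 4 goes back to Gage's picture \cite{Gage}.

Section 2 collects the evolution equations. Theorems \ref{thm:main} and \ref{thm:window} are proved in Section 3, and Theorem \ref{thm:sharp} in Section 4.

\section{Preparation}

Write $h=2\pi/L$ and $T=(\cos\psi,\sin\psi)$. We use the following standard facts (see \cite{Gage}, \cite[Section 1.2]{CZ} and \cite[Section 2]{Ditt}). The solution of \eqref{eq:flow} is unique and depends continuously on $X_0$. Its curvature is unbounded if $\omega<+\infty$. The algebraic area is constant and the length does not increase, so the isoperimetric inequality gives
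\begin{equation}\label{eq:h}
2\pi/L_0\le h\le 1/R .
\end{equation}
Moreover
\begin{equation}\label{eq:basic}
X_t=X_{ss}-hN,\quad \psi_t=\psi_{ss},\quad \kappa_t=\kappa_{ss}+\kappa^2(\kappa-h),\quad \partial_t\,ds=-\kappa(\kappa-h)\,ds .
\end{equation}

The arcs form a compact cylinder with the two boundary circles $q=p$ and $q=p+2\pi$. Let $\partial_1$ and $\partial_2$ be the arc length derivatives at $p$ and $q$, and put
$$\Delta=\partial_1^2+\partial_2^2,\qquad D=\partial_2-\partial_1,\qquad \HH=\partial_t-D^2,\qquad Z=X(q)-X(p).$$
Suppose a smooth function of arcs is positive before some time and has a zero minimum at an interior point at that time. Then its first spatial derivatives vanish there, and $\HH$ of it is nonpositive. We call this a \textbf{first touching}.

\begin{lemma}\label{lem:evol}
Under GAPF one has $DZ=T_p+T_q$, $D\ell=2$ and
\begin{gather}
(\partial_t-\Delta)\theta=\HH\theta=0,\qquad (\partial_t-\Delta)Z=\HH Z=-h(N_q-N_p),\label{eq:Z}\\
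\HH\ell=h\theta-\int_\Gamma\kappa^2ds\le h\theta-\frac{\theta^2}{\ell},\label{eq:l}\\
(\partial_t-\Delta)a=\HH a-\sin\theta=\theta-h\ell+\frac h2\langle Z,T_p+T_q\rangle\le\theta.\label{eq:a}
\end{gather}
\end{lemma}
\begin{proof}
Formulas \eqref{eq:Z} and \eqref{eq:l} follow from \eqref{eq:basic}, since $\partial_1\partial_2$ annihilates $\theta$, $Z$ and $\ell$. From \eqref{eq:def} we get $\partial_1a=-\frac12\det(Z,T_p)$ and $\partial_2a=-\frac12\det(Z,T_q)$. As $\det(Z,N)=\langle Z,T\rangle$, this gives
$$\Delta a=-\tfrac12\langle Z,\kappa_pT_p+\kappa_qT_q\rangle,\qquad \partial_1\partial_2a=\tfrac12\sin\theta .$$
An integration by parts gives
$$\partial_ta=\int_\Gamma(\kappa-h)\,ds-\tfrac12\big\langle Z,(\kappa_p-h)T_p+(\kappa_q-h)T_q\big\rangle .$$
These formulas and $d\le\ell$ yield \eqref{eq:a}.
\end{proof}

If $d>0$, let $\alpha_p,\alpha_q\in(-\pi,\pi]$ be the angles from $e=Z/d$ to $T_p$ and $T_q$. Then
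\begin{equation}\label{eq:first}
\partial_1d=-\cos\alpha_p,\quad \partial_2d=\cos\alpha_q,\quad \partial_1a=-\tfrac d2\sin\alpha_p,\quad \partial_2a=-\tfrac d2\sin\alpha_q .
\end{equation}
Suppose the curve is embedded, misses the open chord and is transversal to it at both ends. Then $\alpha_p<0<\alpha_q$ if the chord is inside the curve, and $\alpha_q<0<\alpha_p$ if it is outside. By the theorem of turning tangents, $\theta=\alpha_q-\alpha_p$ if the chord is inside or if $\Gamma$ is a pocket arc.

\begin{lemma}\label{lem:sym}
If $\alpha_p=-\alpha_q=\beta$ and $\theta=-2\beta$, then
$$\HH d=-2h\sin\beta,\qquad \HH\ell\le-\frac{4\beta^2}{\ell}-2h\beta,\qquad \HH a\le-2\beta-\sin2\beta .$$
\end{lemma}
\begin{proof}
Here $DZ$ is parallel to $Z$, so $\HH d=\langle e,\HH Z\rangle=-2h\sin\beta$. The other two estimates are \eqref{eq:l} and \eqref{eq:a}.
\end{proof}

\section{Global existence and convergence}

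\subsection{Extending the flow}

The flow can only fail through a pocket whose mouth closes.

\begin{lemma}\label{lem:extend}
If $\omega_e<+\infty$, there are pocket arcs $\Gamma_j$ at times $t_j\nearrow\omega_e$ with $d/\ell\to0$ and $\limsup\theta\le-\pi$.
\end{lemma}
\begin{proof}
Otherwise there are $t_0<\omega_e$ and $\eps\in(0,1)$ such that, for $t_0\le t<\omega_e$,
\begin{equation}\label{eq:alt}
\text{every pocket arc has}\quad d\ge\eps\ell\quad\text{or}\quad\theta\ge-\pi+\eps .
\end{equation}
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,R]$ and $\chi=0$ on $[2R,\infty)$. For $\frac12\le c<1$ and $K>0$ put
$$f(\ell)=c\int_0^\ell\frac{\chi(\sigma)\,d\sigma}{1+K^2\sigma^2/4}\le\frac{2c}K\arctan\frac{K\ell}2\le\frac\pi K .$$
This function is nondecreasing and strictly subadditive. It is constant near $\ell=L/2$, because $L/2\ge\pi R$. We claim that, for some large $K$ independent of $c$,
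\begin{equation}\label{eq:chord}
d>f(\ell)\qquad\text{for }0<\ell\le L/2,\quad t_0\le t<\omega_e .
\end{equation}
At time $t_0$ we have $d\ge\ell-C\ell^3$ and $d\ge\ell/C$ for $\ell\le L/2$, so \eqref{eq:chord} holds then if $K$ is large. Since $c<1$, it cannot fail in the limit $\ell\to0$. So if it fails, there is a first touching at an arc $\Gamma$ with $0<\ell\le L/2$.

The open chord of $\Gamma$ misses the curve. Indeed, a point of the curve on it, at intrinsic distances $\ell_1,\ell_2$ from the ends, would give $d\ge f(\ell_1)+f(\ell_2)>f(\ell)$. By \eqref{eq:first}, $\cos\alpha_p=\cos\alpha_q=f'\in[0,1)$. Hence $\alpha_p=-\alpha_q=\beta$ with $0<|\beta|\le\pi/2$.

If the chord is outside and $\Gamma$ is not the pocket arc, then the pocket arc has length at least $\pi R$, turning $2\beta-2\pi\le-\pi$ and chord at most $\pi/K$. This contradicts \eqref{eq:alt} for large $K$. Thus $\theta=-2\beta$, and Lemma \ref{lem:sym} gives
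\begin{equation}\label{eq:touch}
0\ge\HH(d-f)\ge E-2h(\sin\beta-\beta\cos\beta),\qquad E=4f''+\frac{4\beta^2\cos\beta}{\ell}.
\end{equation}
Put $z=K\ell/2$. If $\ell\le R$, then $\cos\beta=c/(1+z^2)$ and $z^2/(1+z^2)\le1-\cos\beta$. Therefore
\begin{equation}\label{eq:E}
E=\frac{4\cos\beta}{\ell}\Big(\beta^2-\frac{2z^2}{1+z^2}\Big)\ge\frac{4\cos\beta}{\ell}(\beta^2-2+2\cos\beta)\ge\frac{\beta^4\cos\beta}{4\ell}>0 .
\end{equation}

\emph{The chord is inside, so $\beta<0$.} If $\ell\le R$, then \eqref{eq:E} contradicts \eqref{eq:touch}. If $\ell>R$, then $|f'|+|f''|=O(K^{-2})$. The right side of \eqref{eq:touch} is then $2h+O(K^{-2})$, which is positive for large $K$ by \eqref{eq:h}.

\emph{The chord is outside, so $\beta>0$.} By \eqref{eq:alt}, either $\eps\ell\le\pi/K$ or $(1+z^2)^{-1}\ge\cos\beta\ge\sin(\eps/2)$. In both cases $z\le z_0$ for some $z_0=z_0(\eps)$, and so $\ell\le R$ for large $K$. We have $\sin\beta-\beta\cos\beta\le\beta^3/3$ and $\beta^2\ge2z^2/(1+z^2)$. Hence \eqref{eq:touch} and \eqref{eq:E} give
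$$\frac{8}{3R}\ge\frac{\beta\cos\beta}{\ell}\ge\frac{K}{2\sqrt2\,(1+z_0^2)^{3/2}},$$
which is false for large $K$. This proves \eqref{eq:chord}.

Now let $c\to1$ and compare the expansions $d=\ell-\kappa^2\ell^3/24+o(\ell^3)$ and $f=\ell-K^2\ell^3/12+o(\ell^3)$. We obtain $\kappa^2\le2K^2$ on $[t_0,\omega_e)$, so $\omega>\omega_e$. Since $d\ge f(\ell)$ persists at time $\omega_e$, the curve is embedded at that time and slightly beyond. This contradicts the definition of $\omega_e$.
\end{proof}

\subsection{The width of the necks}

From now on $u=\theta+\pi$ and $u_+=\max\{u,0\}$.

\begin{lemma}\label{lem:neck}
Suppose $\rho_0>0$ and every arc of $X_0$ with $d\le\rho_0$ has $u>0$. Let $\eta>0$ and $\rho(t)=\rho_0-(2/R+\eta)t$. Then there is $M>0$ such that, as long as $\rho(t)>0$, all arcs satisfy
$$G:=d^2+Mu_+^2>\rho(t)^2 .$$
\end{lemma}
\begin{proof}
By compactness we can choose $M>\rho_0/\eta$ so that $G>\rho_0^2$ at $t=0$. On the boundary of the cylinder $G$ does not depend on time. So at a first time of failure, $G$ has an interior minimum equal to $\rho^2$, at which $\partial_tG\le-2\rho(2/R+\eta)$. We show that this is impossible.

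Let $u>0$ at the minimum. Since $|DZ|=2|\sin(u/2)|\le u$, the equation
$$0=\tfrac12DG=\langle Z,DZ\rangle+Mu\,Du$$
gives $|Du|\le d/M$. By \eqref{eq:Z},
\begin{align*}
\partial_tG\ge\HH G&=2\langle Z,\HH Z\rangle-2|DZ|^2-2M(Du)^2\\
&\ge-4hd-2u^2-\frac{2d^2}M\ge-2\rho\Big(\frac2R+\frac\rho M\Big),
\end{align*}
a contradiction.

Let $u=0$. Then $DZ=0$. Move a distance $\sigma$ along $D$ or $-D$, choosing the direction in which the derivative of $u$ is nonpositive. Along this path $G=d^2+O(\sigma^4)$, so $D^2(d^2)\ge0$. Thus $\partial_tG=\partial_t(d^2)\ge\HH(d^2)\ge-4h\rho$, again a contradiction.

Let $u<0$. Then $d^2$ has a positive local minimum, so $T_q=\pm T_p$. One of the operators $\partial_2\pm\partial_1$ annihilates $Z$ at this point, and its square applied to $Z$ is $\Delta Z$. Hence $\langle Z,\Delta Z\rangle\ge0$, and \eqref{eq:Z} gives $\partial_tG\ge-4h\rho$ once more.
\end{proof}

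\subsection{The area of the pockets}

For $\mu\ge0$ let $a_\mu=\max(a-\mu u)$, taken over the arcs of $X_0$. Thus $a_0=a_*$.

\begin{lemma}\label{lem:harnack}
All arcs satisfy $a+\pi t\le a_\mu+(t+\mu)u$ for $0\le t<\omega$. Consequently, either $\omega_e=+\infty$ or $\pi\omega_e\le a_\mu$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:evol}, $W=a-(t+\mu)\theta$ satisfies $(\partial_t-\Delta)W\le0$. Its boundary values are $0$ and $-A-2\pi(t+\mu)$, and they do not increase in time. So $W$ is at most its initial maximum $a_\mu+\pi\mu$, which is the first claim. For the second, apply the first to the arcs of Lemma \ref{lem:extend}, which have $a>0$ and $\limsup u\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
The upper bound is Lemma \ref{lem:harnack} with $\mu=0$.

Suppose $\Theta\ne-\pi$ and $\omega_e<Rw/2$. Choose $\rho_0<w$ and $\eta>0$ with $\rho(\omega_e)>0$. Lemma \ref{lem:neck} then keeps $G$ away from zero, whereas $G\to0$ on the arcs of Lemma \ref{lem:extend}. This proves the lower bound, and shows that $\omega_e=+\infty$ if $\Theta>-\pi$.

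If $\Theta=-\pi$, then \eqref{eq:Z} and the strong maximum principle give $\theta>-\pi$ for $t>0$, as in \cite{Ditt}. Restarting the flow at a small positive time, we get $\omega_e=+\infty$.
\end{proof}

\subsection{The ratio of area to chord}

\begin{lemma}\label{lem:ratio}
Assume {\rm(B)} and put $\lambda=2/(\pi R)$. There is $\eps>0$ such that all pocket arcs satisfy $d>\lambda a+\eps\ell$ for $0\le t<\omega_e$.
\end{lemma}
\begin{proof}
The complement of a pocket arc, closed by the chord, encloses $\Omega$. So it has length at least $\pi R$. It follows that, on compact subintervals of $[0,\omega_e)$, pocket arcs satisfy $\ell\le Cd$. Put $Q=(\lambda a+\eps\ell)/d$. By (B) we can fix $\eps\in(0,\frac12)$ so that $Q<1$ on the pocket arcs of $X_0$. Note that $Q\to\eps$ on pocket arcs as $d\to0$.

\emph{Step 1. If pocket arcs $\Gamma_j$ at times $t_j\to t<\omega_e$ have $Q\to Q_\infty\ge1$, then some pocket arc at time $t$ has $Q\ge Q_\infty$.}

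After passing to a subsequence, the chords converge to a segment $I$ of length $d>0$. The part of $I$ outside the curve at time $t$ consists of at most countably many open chords. Let $\Gamma_i'$ be their pocket arcs, with data $d_i,a_i,\ell_i,Q_i$.

An exterior point which lies neither on $I$ nor in one of their pockets can be joined to infinity without meeting $I$ or the curve. So it is outside the pocket of $\Gamma_j$ for large $j$. In the same way, a point of the curve which lies neither on $I$ nor on any $\Gamma'_i$ does not belong to $\Gamma_j$ for large $j$. Hence
$$\limsup a(\Gamma_j)\le\sum a_i,\qquad \limsup\ell(\Gamma_j)\le\sum\ell_i+d-\sum d_i .$$
Thus $Q_\infty d\le\sum Q_id_i+\eps(d-\sum d_i)$, which forces $Q_i\ge Q_\infty$ for some $i$.

Now suppose the lemma is false. By Step 1 there is a first time $t_1>0$ at which some pocket arc has $Q\ge1$. Again by Step 1, $Q$ attains its maximum over the pocket arcs of that time at some $\Gamma$.

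\emph{Step 2. The chord of $\Gamma$ is transversal to the curve at both ends.}

Suppose it is tangent at $q$. Move $q$ slightly so that the chord becomes shorter. Remove the curve from the new chord and keep the component containing the midpoint. This is the chord of a pocket arc close to $\Gamma$. Its end near $q$ has moved, and its other end has moved only if the old chord was also tangent at $p$.

Let $\sigma>0$ be the total arc length by which the ends have moved. By \eqref{eq:first}, $d$ decreases by $\sigma+o(\sigma)$ and $a$ changes by $o(\sigma)$. Also $\ell$ changes by at most $\sigma$. Since $Q\ge1>\eps$, the value of $Q$ increases, a contradiction. The end $p$ is treated in the same way.

\emph{Step 3.} By Step 2, all arcs near $\Gamma$ at times near $t_1$ are pocket arcs. So $F=d-\lambda a-\eps\ell$ has a first touching at $\Gamma$. By \eqref{eq:first}, both $\alpha_p$ and $-\alpha_q$ solve
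$$\cos\beta-\tfrac12\lambda d\sin\beta=\eps,\qquad 0<\beta<\pi .$$
This equation has a single solution, and it lies in $(0,\pi/2)$. On that interval $2\beta+\sin2\beta\ge\pi\sin\beta$, because the difference vanishes at both ends and has derivative $\cos\beta\,(4\cos\beta-\pi)$. Lemma \ref{lem:sym} now gives
$$0\ge\HH F>-2h\sin\beta+\lambda(2\beta+\sin2\beta)\ge\Big(\frac2R-2h\Big)\sin\beta\ge0,$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under (A) the interval in Theorem \ref{thm:window} is empty. Under (B), Lemma \ref{lem:ratio} excludes the arcs of Lemma \ref{lem:extend}. In both cases $\omega_e=\omega=+\infty$.

By \cite[Theorem 1.1]{Miura}, every global solution of rotation index one converges smoothly and exponentially, up to reparametrization, to a circle (see also \cite[Theorem 4.1]{GP} and \cite{Ditt}). This circle encloses the area $\pi R^2$. Hence $\kappa\to1/R$, and the curve is convex for large $t$.
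\end{proof}

\section{Singularities and sharpness}

\subsection{Slit curves}

Fix $0<b_1<b$. A \textbf{profile} is a function $U$ on $[0,b]$ which is smooth and positive on $(0,b]$, is a multiple of $\sqrt x$ near $0$, and equals $1$ on $[b_1,b]$.

For small $\eps>0$, continue the graph $y=\eps U(x)$ smoothly from $(b,\eps)$ by an arc $C_\eps$ with $\kappa\ge0$. We require that $\psi$ runs from $0$ to $3\pi/2$ on $C_\eps$, that $\kappa>0$ where $\psi=\pi/2$, and that $C_\eps$ ends on the negative $x$-axis, where it joins its mirror image smoothly. We also require that, as $\eps\to0$, the arcs $C_\eps$ converge to an arc which meets the $x$-axis only at $(b,0)$ and at a point with $x<0$.

The graph, the arc $C_\eps$ and their mirror images in the $x$-axis form a smooth embedded curve $X_0$, which we call a \textbf{slit curve}. Let $\bar L$ and $\bar R$ be the limits of $L_0$ and $R$ as $\eps\to0$.

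By uniqueness the flow stays symmetric. We parametrize it so that the upper half is $0\le\varphi\le\pi$, with the \textbf{tip} $X(0,t)=(x_0(t),0)$. Then $\psi(-\varphi)=\pi-\psi(\varphi)$, $\psi(0)=\pi/2$ and $\psi(\pi)=3\pi/2$.

\begin{lemma}\label{lem:slit}
For small $\eps$ and $0\le t<\omega$ the following hold.

{\rm(i)} On the upper half, $-C\eps\le\psi\le3\pi/2$ and $y\ge-t/R$.

{\rm(ii)} There is $\varphi_*(t)\in[0,\pi)$ with $\psi<\pi/2$ on $(0,\varphi_*)$ and $\psi\ge\pi/2$ on $[\varphi_*,\pi]$.

{\rm(iii)} An arc from $-p'$ to $q$ with $p',q\in[0,\pi]$ has $u=\psi(p')+\psi(q)$. Every other arc has $u>0$, and at $t=0$ it has $u>\pi/4$. In particular $\Theta\ge-\pi-2C\eps$.

{\rm(iv)} The curve $X(\cdot,t)$ lies within distance $\sqrt{2t}+t/R$ of $X_0$.
\end{lemma}
\begin{proof}
Part (i) is the maximum principle for $\psi_t=\psi_{ss}$ and $y_t=y_{ss}-h\cos\psi$. For $t>0$ it also gives $\psi<3\pi/2$ on $[0,\pi)$.

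The number of zeros of a solution of a linear parabolic equation on an interval does not increase if the solution does not vanish at the ends \cite{Ang}. The odd function $\psi-\pi/2$ on $[-\pi,\pi]$ starts with three simple zeros. So it has at most one zero in $(0,\pi)$, which gives (ii).

In (iii), arcs containing $\varphi=\pi$ have $\theta\ge0$ by (i) and the symmetry. For $t>0$, arcs inside one half have $\theta>-\pi$ by (i) and (ii). At $t=0$ they have $\theta\ge-\pi/2-C\eps$, since $\psi$ is monotone on $C_\eps$.

For (iv), the distance $r(t)$ from a fixed point to the curve satisfies $r'\ge-1/r-1/R$ while it is positive. If it first vanishes at time $t_1$, comparison with $\sqrt{2(t_1-t)}+(t_1-t)/R$ gives $r(0)\le\sqrt{2t_1}+t_1/R$.
\end{proof}

\begin{lemma}\label{lem:blow}
If $b<\bar R$ and $\int_0^{b_1}U\,dx>b+\bar L/4$, then $\omega<+\infty$ for all small $\eps$.
\end{lemma}
\begin{proof}
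Put $J=\int_0^bU\,dx$, and suppose that $\omega>3\eps J$ along a sequence $\eps\to0$. Fix $b_1<b_2<b_3<b_4<b$. Let $t_1$ be the first time in $[0,3\eps J]$ with $x_0=b_3$, and let $t_1=3\eps J$ if there is none. All estimates below are uniform on $[0,t_1]$.

By Lemma \ref{lem:slit}(iv), the curve stays within $O(\sqrt\eps)$ of $X_0$. In particular it keeps winding around a fixed point with $b_4<x<b$ and small $y>0$, so it reaches beyond $x=b_4$. By (i) and (ii), the upper half therefore begins with a graph $y=v(x,t)$ over $[x_0,b_4]$.

In the half plane $x\le b_4$, the $O(\sqrt\eps)$-neighbourhood of $X_0$ consists of a thin piece around $[0,b_4]\times\{0\}$ and a piece at a fixed distance from it. By continuity the tip and the graph stay in the thin piece. Thus $x_0\ge-o(1)$ and $|v|=o(1)$. As $v_x\ge-\tan(C\eps)$, it follows that $\int|v_x|\,dx=o(1)$.

For a fixed smooth function $g$ vanishing on $[b_4,\infty)$, put $F_g(t)=\int_{x_0}^{b_4}vg\,dx$. Since $v=0$ and $\psi=\pi/2$ at the tip, the first variation formula and an integration by parts give
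$$F_g'=\int g\,(\kappa-h)\,ds=-\frac\pi2g(x_0)-\int\psi g'\,dx-h\int g\,ds .$$
On the graph, $|\psi|\le|v_x|$ and $0\le ds-dx\le|v_x|\,dx$. Hence
\begin{equation}\label{eq:F}
F_g'=-\frac\pi2g(x_0)-h\int_{x_0}^\infty g\,dx+o(1).
\end{equation}

First take $0\le g\le1$ with $g=1$ on $(-\infty,b_3]$. Lemma \ref{lem:slit}(i) and $b<\bar R$ give $F_g\ge-t$. By \eqref{eq:F},
$$-t_1\le F_g(t_1)\le\eps J-\big(\tfrac\pi2-o(1)\big)t_1 .$$
So $t_1\le2\eps J$, and therefore $x_0(t_1)=b_3$.

Next choose $k$ with $\big(\int_0^{b_1}U\,dx\big)^{-1}<k<(b+\bar L/4)^{-1}$, and take $g=g_1-kg_2$. Here $g_1\ge0$ is supported in $(b_2,b_3)$ and has integral $1$. The function $g_2$ takes values in $[0,1]$, equals $1$ for $x\le b_1$ and vanishes for $x\ge b_2$. We claim that
$$\frac\pi2g(x_0)+h\int_{x_0}^\infty g\,dx\ge0 .$$
This is clear if $x_0\ge b_2$. Otherwise the left side is at least $h(1-kb)-\pi k/2$, which is positive because $h\ge2\pi/L_0$ and $k(b+L_0/4)<1$. So \eqref{eq:F} gives
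$$F_g(t_1)\le F_g(0)+o(\eps)\le\eps\Big(1-k\int_0^{b_1}U\,dx\Big)+o(\eps)<0 .$$
But $F_g(t_1)=0$, since $x_0(t_1)=b_3$ and $g$ vanishes on $[b_3,\infty)$. This is a contradiction.
\end{proof}

\subsection{The optimal constant}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Take $b<\min\{\frac12,\frac{\pi\delta}6\}$ and define $m\ge2$ by $mb=(1+\frac\delta2)\frac\pi2$. Then $mb>\frac\pi2+\frac32b$. So we can choose $b_1$ close to $b$ and a profile $U\le m$ with
$$\int_0^{b_1}U\,dx>\frac\pi2+\frac32b,\qquad U'>0\text{ on }(0,x_1],\qquad U\ge1\text{ on }[x_1/2,b]$$
for some small $x_1>0$. Let $C_\eps$ become vertical inside the square $[b,b+\eps]\times[\eps,2\eps]$, and let it converge to the upper unit semicircle with centre $(b-1,0)$. Then $\bar R=1$ and $\bar L=2\pi+2b$. For small $\eps$, Lemmas \ref{lem:slit} and \ref{lem:blow} give $\Theta>-\pi-\delta$ and $\omega<+\infty$.

Let $\mathcal N$ be the arc through the tip joining the two rightmost points of $X_0$, and let $\mathcal O$ be its complement. Then $\mathcal O$ lies on the boundary of the convex hull of $X_0$. The arc $\mathcal N$ and all pockets lie in the rectangle
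$$S=[0,b+\eps]\times[-m\eps,m\eps],\qquad |S|=2\eps\,m(b+\eps).$$

\emph{We have $a_*\le|S|$.} An arc inside $\mathcal N$, closed by its chord, meets almost every vertical line at most twice. So it has $|a|\le|S|$, and its complement has the value $-A-a<0$. If an arc starts in $\mathcal N$ and ends in $\mathcal O$, its part in $\mathcal O$ contributes nonpositively to $a$ in \eqref{eq:def}. The reverse case is the mirror image of this one. If both ends lie in $\mathcal O$, replace $\mathcal N$ by its chord in case the arc contains it. This lowers $a$ by at most $|S|$ and leaves an arc of a convex curve, for which $a\le0$.

\emph{We have $w\ge2\eps$.} An arc with $u\le0$ runs from $-p'$ to $q$ with $\psi(p')+\psi(q)\le0$. One of the points $p',q$ has $\psi\le0$, so it has $x\ge x_1$ and $y\ge\eps$. The other has $y\ge\eps$ or $x\le x_1/2$. In both cases $d\ge2\eps$ for small $\eps$.

\emph{Every pocket has $a\le m(b+\eps)d$.} This is clear if $d\ge2\eps$, so let $d<2\eps$. If both ends lie in the same half, the pocket lies in a vertical strip of width $d$, and $a\le2m\eps d$. Otherwise one end has $|y|<\eps$, so both ends lie in $x<x_1$, where $U$ increases. Then the pocket lies in $[0,b]\times[-d,d]$, and $a\le2bd$.

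Finally $m(b+\eps)<(1+\delta)\frac\pi2R$ for small $\eps$, which completes the proof.
\end{proof}

\subsection{A singularity without self-intersection}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
Fix a smooth arc $C$ from $(b,0)$ to the negative $x$-axis, along which $\psi$ runs from $0$ to $3\pi/2$. Let $\kappa$ be positive in its interior and vanish to infinite order at its ends, and take $C$ so large that $b<\bar R$. Let $C_\eps$ be $C+(0,\eps)$ followed by a vertical segment of length $\eps$.

Choose a profile $U_1$ satisfying the hypothesis of Lemma \ref{lem:blow}, and a nondecreasing profile $U_0$. Consider the slit curves with profiles $(1-\nu)U_0+\nu U_1$, $0\le\nu\le1$. We take $\eps$ small, uniformly in $\nu$. Then all these curves have $\Theta>-\pi-\delta$.

\emph{Step 1. There is $t_*>0$, independent of $\eps$ and $\nu$, such that for $t\le t_*$ we have $\kappa<h$ at all points of the upper half where $\psi=0$.}

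Put $\gamma=\pi/(2\bar L)$, so that $2\gamma<h$. Fix a smooth function $\zeta:\mathbb R\to[0,1]$ which vanishes only at $0$ and equals $1$ on $[1,\infty)$. Initially $\kappa\le O(\eps)$ on the graph, and $\kappa=0$ at the only point of $C$ where $\psi=0$. By compactness there is $M$, independent of $\eps$ and $\nu$, such that
$$P:=\kappa-\gamma-M\zeta(\psi)-Bt$$
is negative at $t=0$ on the upper half. The constant $B$ is chosen below.

The function $P$ extends evenly to a smooth function on the closed curve, and \eqref{eq:basic} gives
$$P_t-P_{ss}=\kappa^2\big(\kappa-h+M\zeta''(\psi)\big)-B .$$
At a zero of $P$ with $t\le t_*:=\gamma/B$ we have $0<\kappa\le2\gamma+M$. So the right side is negative there if $B$ is large in terms of $\gamma$, $M$ and $\zeta$. Hence $P<0$ for $t\le t_*$, which proves Step 1.

\emph{Step 2. Either $\omega_e=+\infty$ or $\omega_e<t_*$.}

Let $0<\eta<\pi/4$. By Lemma \ref{lem:slit}, an arc of $X_0$ with $u\le\eta$ runs from $-p'$ to $q$ with $\psi(p'),\psi(q)\le\eta+O(\eps)$. So it lies in a strip around the $x$-axis whose width tends to zero with $\eta$ and $\eps$. Fix $\eta$ so that all such arcs have $a\le t_*$ for small $\eps$.

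Then fix $\mu$, independent of $\eps$ and $\nu$, with $\mu\eta\ge a_*$. Since $u\ge-O(\eps)$, we get $a_\mu\le t_*+O(\mu\eps)<\pi t_*$ for small $\eps$. Now apply Lemma \ref{lem:harnack}.

\emph{Step 3.} Fix such a small $\eps$. Let $\mathcal G$ be the set of $\nu$ with $\omega_e=+\infty$. Let $\mathcal C$ be the set of $\nu$ for which $y<0$ somewhere on the upper half at some time $t<\omega$. Both sets are open in $[0,1]$ by continuous dependence; for $\mathcal G$ we use Step 2.

While the curve is embedded, its upper half cannot meet the axis except at its ends, so $y\ge0$ on it. Hence $\mathcal G$ and $\mathcal C$ are disjoint. For $\nu=0$ we have $\Theta=-\pi$, so $0\in\mathcal G$ by Theorem \ref{thm:main}. Lemma \ref{lem:blow} gives $1\notin\mathcal G$. Since $[0,1]$ is connected, some $\nu$ lies in neither set. For this $\nu$ we have $\omega_e<t_*$.

Suppose that $\omega_e<\omega$. The arcs of Lemma \ref{lem:extend} then subconverge to an arc at time $\omega_e$ with $d=0$ and $u\le0$. By Lemma \ref{lem:slit}(iii) it runs from $-p'$ to $q$ with $\psi(p')+\psi(q)\le0$. As $y\ge0$ on the upper half, $d=0$ forces $y(p')=y(q)=0$.

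One of these two points has $\psi\le0$. It is an interior minimum of $y$ on the upper half, so $\psi=0$ there. By Step 1, $y_t=\kappa-h<0$ at this point. Thus $\nu\in\mathcal C$, a contradiction. Therefore $\omega_e=\omega<+\infty$.
\end{proof}

\end{document}
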